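\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of Gibbons' conjecture for master equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Ma that a solution of
\[
(\partial_t-\Delta)^s u=f(t,u)\quad\text{in }\R^n\times\R
\]
which tends uniformly to $\pm1$ as $x_n\to\pm\infty$ is strictly increasing in $x_n$ and independent of the other space variables. The proof rests on the fact that Gaussian averages of $u$ at large scales are monotone in any given slab. It needs no maximum principle in unbounded domains, no limits of translated solutions and no regularity theory.

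Like the original proof, it uses the continuity of $f$ in $u$ uniformly in $t$, although the original statement does not mention uniformity. We settle this point separately. Plain continuity suffices if $s<1/2$ or if $f$ is bounded. For every $s\ge1/2$ there is a counterexample with a smooth unbounded $f$.

\bigskip
\noindent{\em Mathematics Subject Classification} (2020): 35R11; 35K58; 35B06; 35B50.

\bigskip
\noindent{\em Keywords:} Gibbons' conjecture; master equation; heat semigroup; sliding method; one-dimensional symmetry.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper goes back to a question of De Giorgi on the Allen--Cahn equation
\begin{equation}\label{AC}
-\Delta u=u-u^3,\qquad x=(x',x_n)\in\R^n .
\end{equation}

\textbf{De Giorgi's conjecture.} If $n\le8$, every solution of \eqref{AC} with $|u|\le1$ and $\partial_{x_n}u>0$ is a function of one Euclidean variable.

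This was proved for $n=2$ by Ghoussoub and Gui \cite{GG}, for $n=3$ by Ambrosio and Cabr\'e \cite{AC}, and for $n\le 8$ by Savin \cite{Sa} when $u\to\pm1$ pointwise as $x_n\to\pm\infty$. Del Pino, Kowalczyk and Wei \cite{PKW} gave counterexamples for $n\ge9$. When the limits are uniform, the dimension plays no role.

\textbf{Gibbons' conjecture.} If a solution of \eqref{AC} satisfies $|u|\le1$ and tends to $\pm1$ as $x_n\to\pm\infty$, uniformly in $x'$, then it is an increasing function of $x_n$ alone.

Proofs were found by Farina \cite{Fa}, by Barlow, Bass and Gui \cite{BBG}, and by Berestycki, Hamel and Monneau \cite{BHM}. The last of these uses the sliding method of Berestycki and Nirenberg \cite{BN}. Wu and Chen \cite{WC} gave a direct form of this method for fractional elliptic operators, and Chen and Wu \cite{CW} treated $\partial_t+(-\Delta)^s$. See \cite{CGL} for a survey and \cite{DWWW} for a recent application to mixed local and nonlocal operators.

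Chen and Ma \cite{CM} carried the method over to the master equation
\begin{equation}\label{model}
Lu:=(\partial_t-\Delta)^s u=f(t,u)\quad\text{in }\R^n\times\R,\qquad 0<s<1 .
\end{equation}
We write the singular integral defining $L$ in the semigroup notation of Stinga and Torrea \cite{ST}. With $G_\sigma(y)=(4\pi\sigma)^{-n/2}e^{-|y|^2/4\sigma}$, put
\[
P_\sigma v(x,t)=\int_{\R^n}G_\sigma(x-y)\,v(y,t-\sigma)\,dy,
\qquad d\mu(\sigma)=\frac{d\sigma}{|\Gamma(-s)|\,\sigma^{1+s}} .
\]
Then
\begin{equation}\label{L}
Lv=\int_0^\infty (v-P_\sigma v)\,d\mu(\sigma).
\end{equation}
We call $v$ \emph{admissible} if it is bounded and continuous and \eqref{L} converges absolutely at every point.

The hypotheses stated in \cite[Theorem 1.1]{CM} are the following.
\begin{itemize}
\item[(H1)] $u\in C^{2s+\epsilon,s+\epsilon}_{x,t,\rm loc}(\R^n\times\R)$ solves \eqref{model}, $|u|\le1$, and $u(x',x_n,t)\to\pm1$ as $x_n\to\pm\infty$, uniformly in $(x',t)$.
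\item[(H2)] $f$ is continuous on $\R\times[-1,1]$, and there is $\delta>0$ such that every $f(t,\cdot)$ is non-increasing on $[-1,-1+\delta]$ and on $[1-\delta,1]$.
\end{itemize}
In Step 2 of the proof in \cite{CM}, continuity is used to pass from $p_k-q_k\to0$ to $f(t_k,p_k)-f(t_k,q_k)\to0$, along times $t_k$ that need not be bounded. So continuity is used there in the uniform sense:
\begin{itemize}
\item[(U)] $\omega(\rho):=\sup\{|f(t,p)-f(t,q)|:\ t\in\R,\ |p-q|\le\rho\}\to0$ as $\rho\to0$.
\end{itemize}
This follows from (H2) when $f$ is independent of $t$ or periodic in $t$. Our main purpose is a short proof of the theorem of Chen and Ma, read in this way.

\begin{theorem}\label{main}
Assume {\rm(H1)}, {\rm(H2)} and {\rm(U)}. Then, for every $t$, the function $u(\cdot,t)$ is strictly increasing in $x_n$ and independent of $x'$.
\end{theorem}

The proof uses one fact about Gaussian averages, Lemma \ref{heat} below, and the following average inequality.

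\begin{theorem}\label{avg}
Let $v$ be admissible and $M=\sup v$. There are points $z_k=(x^k,t_k)$ with $v(z_k)\to M$ such that, for every $r>0$,
\begin{equation}\label{AI}
Lv(z_k)\ge\int_r^\infty\big(M-P_\sigma v(z_k)\big)\,d\mu(\sigma)-o(1)\qquad\text{as }k\to\infty .
\end{equation}
\end{theorem}

\begin{remark}
Sliding in all directions transversal to $\{x_n=0\}$ comes from \cite{BHM}. Theorem \ref{avg} is a variant of the weighted average inequalities of \cite{CW,CM}, combined with their device of adding a small bump to create a maximum.

The simplification comes from keeping whole Gaussian averages in \eqref{AI}. For the difference of $u$ and a translate, the size and the sign of these averages can be read off from the limits in (H1). The size replaces the maximum principle in unbounded domains, and it also gives the uniform continuity needed to slide. The sign replaces the Arzel\`a--Ascoli argument and the analysis of a periodic limit.
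\end{remark}

The next two results describe what happens if continuity in (H2) is taken literally, without (U). Neither is used in the proof of Theorem \ref{main}.

\begin{theorem}\label{literal}
Assume {\rm(H1)} and {\rm(H2)}. If $s<1/2$, or if $f$ is bounded, then the conclusion of Theorem \ref{main} holds.
\end{theorem}

\begin{theorem}\label{counter}
Let $1/2\le s<1$, $n\ge1$ and $f(t,u)=e^{2sA(1+t^2)}(u-u^3)$, so that {\rm(H2)} holds with $\delta=1/3$. If $A$ is large, there is a function $u=u(x_n,t)$ satisfying {\rm(H1)} with
\[
u(-\tfrac12,t)>0>u(\tfrac12,t)\qquad\text{for all }t .
\]
\end{theorem}

\begin{remark}
Thus the statement under (H1) and (H2) alone is true for $s<1/2$ and false for $s\ge1/2$. In the second range, some condition such as (U) or the boundedness of $f$ cannot be avoided.
\end{remark}

Section \ref{s2} contains the lemma on Gaussian averages, Section \ref{s3} proves the average inequality, and Section \ref{s4} proves Theorem \ref{main}. These three sections quote no outside result. Sections \ref{s5} and \ref{s6} prove Theorems \ref{literal} and \ref{counter}.

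\section{Preliminaries}\label{s2}

The letters $c$ and $C$ denote positive constants that may change between occurrences. Note that $\mu((r,\infty))=r^{-s}/\Gamma(1-s)$.

Since $G_\sigma$ is even, the linear term of a Taylor expansion in $x$ does not contribute to $v-P_\sigma v$. For a bounded $v\in C^{2s+\epsilon,s+\epsilon}_{x,t,\rm loc}$ we therefore have $v-P_\sigma v=O(\sigma^{s'})$ at each point, for some $s'>s$. Hence such a $v$ is admissible. For the same reason,
\begin{equation}\label{smooth}
|\eta-P_\sigma\eta|\le C\min\{1,\sigma\}
\end{equation}
if $\eta$ is smooth and bounded with bounded derivatives. In particular $L\eta$ is then bounded.

\begin{lemma}\label{heat}
Let $u$ satisfy {\rm(H1)}.
\begin{itemize}
\item[(i)] $|\nabla_x P_\sigma u|\le\sigma^{-1/2}$ everywhere.
\item[(ii)] Let $R>0$ and let $\nu\in\R^n$ have $\nu_n=1$. There is $r_0=r_0(R,\nu)$ such that
\[
\nu\cdot\nabla_x P_\sigma u(x,t)\ge\frac1{2\sqrt\sigma}\qquad\text{whenever }|x_n|\le R,\ \sigma\ge r_0 .
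\]
\end{itemize}
\end{lemma}

\begin{proof}
Differentiating the kernel gives
\begin{equation}\label{grad}
\sqrt\sigma\,\nabla_x P_\sigma u(x,t)=\frac12\int_{\R^n}y\,G_1(y)\,u(x+\sqrt\sigma\,y,t-\sigma)\,dy .
\end{equation}
Part (i) follows, because $\frac12\int|y\cdot e|\,G_1\,dy=1/\sqrt\pi$ for every unit vector $e$.

If $y_n\neq0$, then $u(x+\sqrt\sigma y,t-\sigma)\to\operatorname{sgn}y_n$ as $\sigma\to\infty$, uniformly on $\{(x,t):|x_n|\le R\}$. By dominated convergence, \eqref{grad} tends to $e_n/\sqrt\pi$ uniformly on this set. Since $1/\sqrt\pi>1/2$, part (ii) follows.
\end{proof}

\section{The average inequality}\label{s3}

\begin{proof}[Proof of Theorem \ref{avg}]
Fix $\eta\in C_0^\infty(\R^{n+1})$ with $0\le\eta\le1=\eta(0)$. Let $\eta_k$ be its translate centered at a point where $v>M-1/k$. The function $v+\eta_k/k$ exceeds $M$ at that point and is at most $M$ outside a compact set. So it attains its maximum at some $z_k$, and $v(z_k)>M-1/k$.

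A maximum is at least as large as any average. By \eqref{smooth}, this gives
\[
(v-P_\sigma v)(z_k)\ge-\tfrac1k(\eta_k-P_\sigma\eta_k)(z_k)\ge-C\sigma/k .
\]
In \eqref{L}, use this bound for $\sigma\le r$, and use $v(z_k)>M-1/k$ for $\sigma>r$. The result is \eqref{AI}.
\end{proof}

\section{The proof of Gibbons' conjecture}\label{s4}

We measure the failure of monotonicity under a shift of size $\lambda$ by a number $m(\lambda)\ge0$. Step 1 shows that $m(\lambda)$ vanishes for large $\lambda$ and cannot be small without vanishing. Step 2 shows that it cannot jump, so it vanishes for all $\lambda>0$. Step 3 draws the conclusions.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\nu\in\R^n$ with $\nu_n=1$. For $\lambda\in\R$ put
\[
w_\lambda(x,t)=u(x,t)-u(x+\lambda\nu,t),\qquad m(\lambda)=\sup w_\lambda .
\]
The limits in (H1) give $m(\lambda)\ge0$, and the equation gives
\begin{equation}\label{eqw}
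Lw_\lambda(x,t)=f(t,u(x,t))-f(t,u(x+\lambda\nu,t)).
\end{equation}
Suppose $m(\lambda)>0$, and let $z_k$ be the points given by Theorem \ref{avg} for $w_\lambda$. For large $k$ we have $0<w_\lambda(z_k)\le m(\lambda)$. Also $P_\sigma w_\lambda\le|\lambda\nu|/\sqrt\sigma$ by Lemma \ref{heat}(i). Hence \eqref{eqw} and \eqref{AI} give, for every $r>0$,
\begin{equation}\label{basic}
\omega(m(\lambda))\ \ge\ \liminf_{k\to\infty}Lw_\lambda(z_k)\ \ge\ \frac{r^{-s}}{\Gamma(1-s)}\Big(m(\lambda)-\frac{|\lambda\nu|}{\sqrt r}\Big).
\end{equation}

\noindent\textbf{Step 1.} Choose $a>0$ such that $\pm u\ge1-\delta$ for $\pm x_n\ge a$. We claim that there is $c>0$ such that
\begin{equation}\label{gap}
\lambda>0,\ \ m(\lambda)>0\quad\Longrightarrow\quad\lambda<2a,\ \ \omega(m(\lambda))\ge c\lambda .
\end{equation}

Observe first that
\begin{equation}\label{slab}
u(x,t)>u(y,t),\ \ f(t,u(x,t))>f(t,u(y,t))\quad\Longrightarrow\quad x_n>-a,\ \ y_n<a .
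\end{equation}
Indeed, if $x_n\le-a$ then both values of $u$ lie in $[-1,-1+\delta]$, and if $y_n\ge a$ then both lie in $[1-\delta,1]$. Either case contradicts (H2).

Now let $\lambda>0$ and $m(\lambda)>0$. Taking $r$ large in \eqref{basic} shows that $Lw_\lambda(z_k)>0$ for large $k$. By \eqref{eqw} and \eqref{slab},
\begin{equation}\label{loc}
-a<x^k_n<x^k_n+\lambda<a .
\end{equation}
So $\lambda<2a$, and the segment from $x^k$ to $x^k+\lambda\nu$ lies in $\{|x_n|\le a\}$. Lemma \ref{heat}(ii) then gives $P_\sigma w_\lambda(z_k)\le-\lambda/(2\sqrt\sigma)$ for $\sigma\ge r_0=r_0(a,\nu)$. By \eqref{AI},
\[
\omega(m(\lambda))\ge\liminf_{k\to\infty}Lw_\lambda(z_k)\ge\lambda\int_{r_0}^\infty\frac{d\mu(\sigma)}{2\sqrt\sigma},
\]
which proves \eqref{gap}.

\medskip
\noindent\textbf{Step 2.} We show that $m(\lambda)=0$ for all $\lambda>0$.

Since $\omega$ is subadditive, (U) implies $\omega(2)<\infty$. Taking $r=|\lambda|$ in \eqref{basic}, we get
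\begin{equation}\label{mod}
m(\lambda)\le C\big(|\lambda|^{1/2}+|\lambda|^s\big)\qquad\text{for all }\lambda\in\R .
\end{equation}
Suppose that the set $\Lambda=\{\lambda>0:m(\lambda)>0\}$ is not empty. By \eqref{gap}, $\lambda_0=\sup\Lambda$ is finite, and $w_{\lambda_0}\le0$ because $u$ is continuous. The identity
\[
w_\lambda(x,t)=w_{\lambda_0}(x,t)+w_{\lambda-\lambda_0}(x+\lambda_0\nu,t)
\]
gives $m(\lambda)\le m(\lambda-\lambda_0)$, which tends to $0$ as $\lambda\to\lambda_0$ by \eqref{mod}. Letting $\lambda\to\lambda_0$ within $\Lambda$, we obtain $0\ge c\lambda_0$ from \eqref{gap} and (U). This is a contradiction.

\medskip
\noindent\textbf{Step 3.} Let $\lambda>0$, so that $w_\lambda\le0$. If $w_\lambda(z)=0$ at some point $z$, then by \eqref{eqw} and \eqref{L},
\[
0=Lw_\lambda(z)=-\int_0^\infty P_\sigma w_\lambda(z)\,d\mu(\sigma).
\]
This is impossible, since $P_\sigma w_\lambda(z)\le0$ for all $\sigma$, with strict inequality for large $\sigma$ by Lemma \ref{heat}(ii). So $w_\lambda<0$.

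As $\nu$ was arbitrary, $u(x,t)<u(y,t)$ whenever $x_n<y_n$. By continuity, $u(x,t)\le u(y,t)$ when $x_n=y_n$, and exchanging $x$ and $y$ gives equality.
\end{proof}

\section{Nonlinearities that are not uniformly continuous}\label{s5}

A continuous $f$ is uniformly continuous over each bounded time interval. To use this, we slide only during such an interval and estimate the resulting error in the equation.

\begin{proof}[Proof of Theorem \ref{literal}]
Keep the notation of Section \ref{s4}. Condition (U) was used there only in Step 2. So it suffices to derive a contradiction from $\Lambda\ne\emptyset$. As before, $\lambda_0=\sup\Lambda\in(0,2a]$ and $w_{\lambda_0}\le0$.

\medskip
\noindent\textbf{Step 1.} For every compact interval $I$,
\begin{equation}\label{modI}
\sup_{\R^n\times I}|w_\lambda|\le C_I\big(|\lambda|^{1/2}+|\lambda|^s\big).
\end{equation}
To see this, take $\chi\in C_0^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $I$. Apply Theorem \ref{avg} to $v=w_\lambda-3(1-\chi(t))$. We have $\sup v\ge0$, while $v\le-1$ for $t\notin\operatorname{supp}\chi$. So $t_k\in\operatorname{supp}\chi$ for large $k$, and therefore $Lv(z_k)\le C_I$. Since $P_\sigma v\le|\lambda\nu|/\sqrt\sigma$, inequality \eqref{AI} with $r=|\lambda|$ bounds $\sup v$ by the right side of \eqref{modI}. Replacing $\lambda$ by $-\lambda$ gives the bound for $-w_\lambda$.

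\medskip
\noindent\textbf{Step 2.} We claim that
\begin{equation}\label{J}
J:=\int_0^\infty\min\{1,\sigma\}\,\|\nabla_xP_\sigma u\|_\infty\,d\mu(\sigma)<\infty .
\end{equation}
It is enough to have $\|\nabla_xP_\sigma u\|_\infty\le C\sigma^{-\beta/2}$ for all $\sigma>0$, with some $\beta\in(0,2-2s)$. Lemma \ref{heat}(i) gives $\beta=1$, which settles the case $s<1/2$.

Let $s\ge1/2$, let $f$ be bounded, and suppose the bound holds for some $\beta\in(0,1]$. Theorem \ref{avg}, applied to $u(x,t)-u(x+h,t)$, gives
\[
|u(x,t)-u(x+h,t)|\le C\inf_{r>0}\big(r^s+|h|r^{-\beta/2}\big)\le C|h|^{1-\beta'},\qquad \beta'=\frac{\beta}{2s+\beta}.
\]
Subtracting $u(x,t-\sigma)$ from $u$ under the integral in \eqref{grad}, we obtain the bound with $\beta'$ in place of $\beta$. Since $1/\beta'\ge1+1/\beta$, finitely many repetitions prove \eqref{J}.

\medskip
\noindent\textbf{Step 3.} Fix $\psi=\psi(x_n)\in C_0^\infty((-a-1,a+1))$ with $0\le\psi\le1$ and $\psi=1$ on $[-a,a]$. Let $\kappa>0$, and let $\gamma\in(0,\lambda_0/2)$ satisfy $\lambda_0-\gamma\in\Lambda$. Such $\gamma$ can be taken arbitrarily small. The constants below do not depend on $\kappa$ or $\gamma$.

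By \eqref{loc}, $w_{\lambda_0-\gamma}(\bar x,\bar t)>0$ at some point with $|\bar x_n|<a$. Take a smooth $\zeta(t)$ supported in $I=[\bar t-2,\bar t+2]$, with $0\le\zeta\le1=\zeta(\bar t)$ and $|\zeta'|\le1$. For $0\le\theta\le\gamma$ set
\[
\ell(t)=\lambda_0-\theta\zeta(t),\qquad \tilde u(x,t)=u(x+\ell(t)\nu,t),\qquad W=u-\tilde u-\kappa(1-\psi).
\]
We have $P_\sigma\tilde u(x,t)=(P_\sigma u)(x+\ell(t-\sigma)\nu,t)$ and $|\ell(t)-\ell(t-\sigma)|\le\gamma\min\{1,\sigma\}$. By \eqref{J}, $\tilde u$ is admissible and
\[
|L\tilde u-f(t,\tilde u)|\le J|\nu|\gamma .
\]

By \eqref{modI}, $M=\sup W$ depends continuously on $\theta$. It is at most $0$ for $\theta=0$ and positive for $\theta=\gamma$. So we can fix $\theta$ for which $M$ is positive and so small that
\[
|f(t,p)-f(t,q)|\le\gamma\qquad\text{for }t\in I,\ |p-q|\le M .
\]
Let $z_k$ be the points given by Theorem \ref{avg} for $W$. For large $k$ we have $u>\tilde u$ at $z_k$, and hence $t_k\in I$. If $|x_n^k|\ge a$, then $f(t_k,u)\le f(t_k,\tilde u)$ at $z_k$ by \eqref{slab}. If $|x^k_n|<a$, then $u-\tilde u=W\le M$ there. In both cases,
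\begin{equation}\label{upper}
LW(z_k)\le C\gamma+\kappa L\psi(z_k).
\end{equation}

Suppose that $|x_n^k|\le a+1$ for infinitely many $k$. For these $k$, Lemma \ref{heat}(ii) gives $P_\sigma W(z_k)\le-\lambda_0/(4\sqrt\sigma)$ when $\sigma\ge r_0(3a+1,\nu)$. Then \eqref{AI} and \eqref{upper} yield
\[
c\le C(\gamma+\kappa).
\]
Otherwise $\psi(z_k)=0$ for large $k$, so $L\psi(z_k)\le0$. Lemma \ref{heat}(i) and the bound $P_\sigma\psi\le C/\sqrt\sigma$ give $P_\sigma W\le-\kappa+C/\sqrt\sigma$. Then \eqref{AI} with $r=(2C/\kappa)^2$ and \eqref{upper} yield
\[
c\kappa^{1+2s}\le C\gamma .
\]
Both inequalities fail if we choose first $\kappa$ and then $\gamma$ small enough.
\end{proof}

\section{A counterexample for $s\ge1/2$}\label{s6}

We construct a solution with three transition layers. The layers become so thin as $|t|\to\infty$ that they move only a short distance over all time. The barriers follow the pattern of Fife and McLeod \cite{FM}. Sums of fractional layers were used as barriers by Gonz\'alez and Monneau \cite{GM} and by Patrizi and Valdinoci \cite{PV}.

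It suffices to treat $n=1$, since $P_\sigma$ acts on functions of $(x_n,t)$ as in one dimension. Let $s\ge1/2$ and $g(p)=p-p^3$, and write $C^\alpha$ for the parabolic space $C^{\alpha,\alpha/2}_{x,t}$. We need three known facts.

\smallskip
(a) \emph{The layer} \cite[Lemma 2.1, Theorems 2.4 and 2.7]{CS}. There is an odd $Q\in C^2(\R)$, with bounded second derivative, such that
\[
(-\partial_x^2)^sQ=g(Q),\qquad Q(\pm\infty)=\pm1,\qquad 0<Q'(x)\le C(1+|x|)^{-1-2s}.
\]

(b) \emph{H\"older estimates} \cite[Theorems 1.16 and 1.20]{ST}. The operator $L$ maps $C^{1+s}$ into $C^{1-s}$. If $v$ is bounded and locally $C^{1+s}$, and $\Omega'\Subset\Omega$ are bounded cylinders, then
\begin{align*}
\|v\|_{C^{1-s}(\Omega')}&\le C\big(\|v\|_\infty+\|Lv\|_{L^\infty(\Omega)}\big),\\
\|v\|_{C^{1+s}(\Omega')}&\le C\big(\|v\|_\infty+\|Lv\|_{C^{1-s}(\Omega)}\big).
\end{align*}
In \cite{ST} these two estimates are stated for $v$ in the $L^2$ domain of $L$. One applies them to $\zeta v$ for a cut-off $\zeta$. The remainder $L((1-\zeta)v)$ is smooth in the interior of $\{\zeta=1\}$, with derivatives controlled by $\|v\|_\infty$.

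\smallskip
(c) \emph{The resolvent} \cite{Ka}. For $K>0$, the inverse of $L+K$ is the positive operator $\mathcal R=\int_0^\infty E(\sigma)P_\sigma\,d\sigma$, where
\[
E(\sigma)=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{r^se^{-r\sigma}\,dr}{r^{2s}+2Kr^s\cos\pi s+K^2},\qquad\int_0^\infty E\,d\sigma=\frac1K .
\]
It maps $L^\infty$ into $C^{1-s}$, and $C^{1-s}$ into $C^{1+s}$. To check this, note that $E+\sigma|E'|\le C\sigma^{s-1}$, and split $E$ smoothly into pieces supported where $\sigma\sim\rho^2$, with $\rho$ dyadic. Let $F\in L^\infty$ and $\alpha=0$, or $F\in C^\alpha$ and $\alpha=1-s$. For each piece of $\mathcal RF$, the second differences in $x$ with step $h$ and the first differences in $t$ with step $h^2$ are $O(\rho^{2s}\min\{h^\alpha,h^2\rho^{\alpha-2}\})$. The sum over $\rho$ is $O(h^{2s+\alpha})$.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $A\ge1$ and put
\[
\varepsilon=\varepsilon(t)=e^{-A(1+t^2)},\qquad \xi(t)=\frac18+\frac{\arctan t}{4\pi}\in\Big(0,\frac14\Big),
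\]
\[
U(x,t)=Q(x/\varepsilon(t)),\qquad V(x,t)=U(x+\xi(t),t).
\]
Then $f(t,p)=\varepsilon^{-2s}g(p)$. In Steps 1 and 2 the constants do not depend on $A$.

\medskip
\noindent\textbf{Step 1.} We show that $LV\ge f(t,V)+D-C$ for a function $D$ satisfying
\begin{equation}\label{D}
D\ge0\ \text{ everywhere},\qquad D\ge cA\ \text{ where }|V|\le0.9 .
\end{equation}

By the equation for $Q$,
\[
LU-f(t,U)=\int_0^\infty G_\sigma*\big(U(\cdot,t)-U(\cdot,t-\sigma)\big)\,d\mu(\sigma).
\]
Let $q=1/(1-s)\ge2$. Then
\[
\|\partial_tU(\cdot,t)\|_{L^q}=2A|t|\,\varepsilon^{1/q}\,\|yQ'(y)\|_{L^q}\le C .
\]
By H\"older's inequality, the integrand is at most $\min\{2,C\sigma^{1-1/(2q)}\}$ in absolute value. Since $1-1/(2q)=(1+s)/2>s$, we get $|LU-f(t,U)|\le C$.

Next, $LV(x,t)=(LU)(x+\xi(t),t)+D(x,t)$, where
\[
D(x,t)=\int_0^\infty\big[P_\sigma U(x+\xi(t),t)-P_\sigma U(x+\xi(t-\sigma),t)\big]\,d\mu(\sigma).
\]
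The integrand is nonnegative, because $U$ increases in $x$ and $\xi$ increases in $t$.

Suppose $|V(x,t)|\le0.9$, so that $|x+\xi(t)|\le C\varepsilon$. Let $\varepsilon^2\le\sigma\le\varepsilon$. Then
\[
\frac{c\sigma}{1+t^2}\le\xi(t)-\xi(t-\sigma)\le\sigma,\qquad
\varepsilon(t-\sigma)\le\varepsilon e^{2A|t|\varepsilon}\le2\varepsilon\le2\sqrt\sigma .
\]
Hence $\partial_xU(\cdot,t-\sigma)$ has mass at least $2Q(1)$ in $[-2\sqrt\sigma,2\sqrt\sigma]$. Every $y$ between $x+\xi(t-\sigma)$ and $x+\xi(t)$ satisfies $|y|\le C\sqrt\sigma$, so $\partial_xP_\sigma U(y,t)\ge c/\sqrt\sigma$. Using $s\ge1/2$, we conclude that
\[
D(x,t)\ge\frac c{1+t^2}\int_{\varepsilon^2}^{\varepsilon}\sigma^{-1/2-s}\,d\sigma\ge\frac c{1+t^2}\log\frac1\varepsilon=cA .
\]

\noindent\textbf{Step 2.} We construct barriers. For a constant $B>0$ set
\begin{align*}
u^0(x,t)&=U(x+1,t)+U(-x,t)+U(x-1,t),\\
u^+(x,t)&=V(x+1,t)+V(-x,t)+V(x-1,t)+B\varepsilon^{2s},\\
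u^-(x,t)&=-u^+(-x,t).
\end{align*}
Since $U$ is odd and increasing in $x$, we have $|u^0|\le1$ and $u^-\le u^0\le u^+$.

On each of the sets $\{x\le-\frac12\}$, $\{|x|\le\frac12\}$ and $\{x\ge\frac12\}$, two of the three layers in $u^+$ are centered at distance at least $\frac14$. By (a), their values are $1+O(\varepsilon^{2s})$ and $-1+O(\varepsilon^{2s})$, so $f$ is $O(1)$ at these values. Let $p$ be the value of the remaining layer, and evaluate $D$ at the argument of that layer. Also, $|L(B\varepsilon^{2s})|\le1$ when $A$ is large in terms of $B$, since $\varepsilon^{2s}$ and its derivative tend to $0$ uniformly as $A\to\infty$.

By Step 1 and the mean value theorem, there is $C_1$, independent of $A$ and $B$, such that
\[
u^+=p+b\,\varepsilon^{2s}\ \text{ with }|b-B|\le C_1,\qquad
Lu^+-f(t,u^+)\ge D-b\,g'(\tilde p)-C_1,
\]
where $\tilde p$ lies between $p$ and $u^+$. Take $B=2C_1$, so that $C_1\le b\le3C_1$. Then take $A$ so large that also $|u^+-p|\le0.05$ and $cA\ge4C_1$. If $|p|>0.9$, then $g'(\tilde p)\le-1$. If $|p|\le0.9$, then $D\ge4C_1$ by \eqref{D}, and $g'\le1$. In both cases $Lu^+\ge f(t,u^+)$. By symmetry, $Lu^-\le f(t,u^-)$.

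Increasing $A$ if necessary, we also have
\begin{equation}\label{signs}
\begin{aligned}
u^+&\le-\tfrac12&&\text{for }x=\tfrac12\text{ and for }x\le-2,\\
u^-&\ge\tfrac12&&\text{for }x=-\tfrac12\text{ and for }x\ge2 .
\end{aligned}
\end{equation}

\noindent\textbf{Step 3.} We find an entire solution with
\begin{equation}\label{between}
\max\{u^-,-1\}\le u\le\min\{u^+,1\}.
\end{equation}
On bounded time intervals, $u^0$ and $u^\pm$ have bounded derivatives $\partial_t$, $\partial_x$ and $\partial_x^2$. So they are $C^{1+s}$ there, and $Lu^0$ is $C^{1-s}$ there.

Fix $k\in\mathbb N$ and work in $\{t<k\}$, which is possible because $L$ and $\mathcal R$ involve only the past. Choose $K>0$ so that $p\mapsto f(t,p)+Kp$ increases on $[-2,2]$ for $|t|\le k+1$. Let $\chi(t)$ be smooth and non-decreasing, equal to $0$ for $t\le-k-1$ and to $1$ for $t\ge-k$. The map
\[
Tv=u^0+\mathcal R\Big(\chi\big[f(t,v)+Kv-(L+K)u^0\big]\Big)
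\]
preserves order among functions with $|v|\le2$.

Let $\bar u$ be $u^+$ or the constant $1$, and let $\phi=\bar u-u^0\ge0$. Since $\chi$ is non-decreasing, \eqref{L} gives $L(\chi\phi)\ge\chi L\phi$. Therefore
\[
T\bar u-u^0\le\mathcal R\big(\chi(L+K)\phi\big)\le\mathcal R(L+K)(\chi\phi)=\chi\phi\le\phi ,
\]
that is, $T\bar u\le\bar u$. In the same way $Tu^-\ge u^-$ and $T(-1)\ge-1$. So the iterates of $T$ starting from $\max\{u^-,-1\}$ increase to a fixed point $u_k$ satisfying \eqref{between}. Applying (c) twice shows that $u_k-u^0\in C^{1+s}$. It follows that $Lu_k=f(t,u_k)$ for $|t|<k$.

By the two estimates in (b), on each bounded cylinder the functions $u_k$ with $k$ large are bounded in $C^{1+s}$. A subsequence converges locally uniformly to some $u\in C^{1+s}_{\rm loc}$, which thus has the regularity required in (H1). It satisfies \eqref{between}, and it solves \eqref{model} by dominated convergence in \eqref{L}. By \eqref{signs}, $u(-\frac12,t)>0>u(\frac12,t)$.

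\medskip
\noindent\textbf{Step 4.} It remains to check the uniform limits. Let $\varphi\ge0$ be smooth, equal to $2$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $R\ge2$ put $v=1-u-\varphi(x/R)$. Where $v>0$ we have $x>R$, so $u\ge\frac12$ by \eqref{signs}, and $f(t,u)\ge\frac34(1-u)\ge\frac34v$. If $M=\sup v>0$, Theorem \ref{avg} therefore gives
\[
0\le\liminf_{k\to\infty}Lv(z_k)\le-\tfrac34M+CR^{-2s}.
\]
Hence $0\le1-u\le CR^{-2s}$ for $x\ge2R$ and all $t$. The same argument applies to $-u(-x,t)$, so $u$ satisfies (H1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} L. Ambrosio and X. Cabr\'e, Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi, J. Amer. Math. Soc. 13 (2000), 725--739.

\bibitem{BBG} M. T. Barlow, R. F. Bass and C. Gui, The Liouville property and a conjecture of De Giorgi, Comm. Pure Appl. Math. 53 (2000), 1007--1038.

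\bibitem{BHM} H. Berestycki, F. Hamel and R. Monneau, One-dimensional symmetry of bounded entire solutions of some elliptic equations, Duke Math. J. 103 (2000), 375--396.

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{CS} X. Cabr\'e and Y. Sire, Nonlinear equations for fractional Laplacians II: existence, uniqueness, and qualitative properties of solutions, Trans. Amer. Math. Soc. 367 (2015), 911--941. Numbering as in arXiv:1111.0796.

\bibitem{CGL} W. Chen, Y. Guo and C. Li, Methods in studying qualitative properties of fractional equations, arXiv:2601.19783.

\bibitem{CM} W. Chen and L. Ma, Gibbons' conjecture for entire solutions of master equations, arXiv:2304.07888 (April 2023).

\bibitem{CW} W. Chen and L. Wu, Monotonicity and one-dimensional symmetry of solutions for fractional reaction-diffusion equations and various applications of sliding methods, Ann. Mat. Pura Appl., doi:10.1007/s10231-023-01357-4.

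\bibitem{PKW} M. del Pino, M. Kowalczyk and J. Wei, On De Giorgi's conjecture in dimension $N\ge9$, Ann. of Math. 174 (2011), 1485--1569.

\bibitem{DWWW} Y. Deng, P. Wang, Z. Wang and L. Wu, On sliding methods for mixed local and nonlocal equations and Gibbons' conjecture, arXiv:2602.17069.

\bibitem{Fa} A. Farina, Symmetry for solutions of semilinear elliptic equations in $\R^N$ and related conjectures, Ricerche Mat. 48 (1999), suppl., 129--154.

\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Ration. Mech. Anal. 65 (1977), 335--361.

\bibitem{GG} N. Ghoussoub and C. Gui, On a conjecture of De Giorgi and some related problems, Math. Ann. 311 (1998), 481--491.

\bibitem{GM} M. d. M. Gonz\'alez and R. Monneau, Slow motion of particle systems as a limit of a reaction-diffusion equation with half-Laplacian in dimension one, arXiv:1007.0740.

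\bibitem{Ka} T. Kato, Note on fractional powers of linear operators, Proc. Japan Acad. 36 (1960), 94--96.

\bibitem{PV} S. Patrizi and E. Valdinoci, Crystal dislocations with different orientations and collisions, arXiv:1407.0620.

\bibitem{Sa} O. Savin, Regularity of flat level sets in phase transitions, Ann. of Math. 169 (2009), 41--78.

\bibitem{ST} P. R. Stinga and J. L. Torrea, Regularity theory and extension problem for fractional nonlocal parabolic equations and the master equation, SIAM J. Math. Anal. 49 (2017), 3893--3924. Numbering as in arXiv:1511.01945.

\bibitem{WC} L. Wu and W. Chen, The sliding methods for the fractional $p$-Laplacian, Adv. Math. 361 (2020), 106933.

\end{thebibliography}

\end{document}
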